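\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Quantum affine super duality]
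{Quantum affine super duality of classical type and higher level $q$-oscillator representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove super duality for the quantum affine algebras of classical type other than $A_n^{(1)}$. It is an equivalence of monoidal categories in the limit of infinite rank, under which $q$-oscillator representations correspond to finite-dimensional ones. In every finite rank, truncation sends an irreducible object to an irreducible one or zero. As an application, we decompose the higher level $q$-oscillator representations of Kwon and Okado and prove their conjectural character formula for type $B^{(1)}(0,n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\mf g,\overline{\mf g})$ be one of the pairs in Table \ref{tab}. In the first three rows, $U_q(\mf g)$ has a spin representation, and $U_q(\overline{\mf g})$ has an infinite-dimensional counterpart $\W$, called the $q$-oscillator representation. Fusion of $s$ spin representations gives a Kirillov--Reshetikhin module. Kwon and Okado \cite{KO} applied the same procedure to $\W$ and obtained representations $\W^{(s)}$. They proved irreducibility, computed the characters for $C_n^{(1)}$ and $C^{(2)}(n+1)$, and conjectured the character for $B^{(1)}(0,n)$. They also predicted that these results are explained by a quantum affine version of the super duality of Cheng, Lam and Wang \cite{CLW}.

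\begin{table}[h]
\[
\begin{array}{c|c|c}
(\xi,\eta)&\mf g\ \ (\pi=+)&\overline{\mf g}\ \ (\pi=-)\\ \hline
(2),(2)&D_n^{(1)}&C_n^{(1)}\\
(1),(1)&D_{n+1}^{(2)}&C^{(2)}(n+1)\\
(2),(1)&B_n^{(1)}&B^{(1)}(0,n)\\
(1^2),(1^2)&C_n^{(1)}&D_n^{(1)}\\
(2),(1^2)&A_{2n-1}^{(2)}&A_{2n-1}^{(2)}\\
(1^2),(1)&A_{2n}^{(2)}&A^{(2)}(0,2n-1)
\end{array}
\]
\caption{Dual pairs. The partitions $\xi,\eta$ describe the two ends of the Dynkin diagram.}\label{tab}
\end{table}

In type $A$, a duality of this kind was obtained by Kwon and Lee \cite{KL}. The closest work in the other types is that of Kwon, Lee and Okado, who treat the first and fourth rows in \cite{KLO1}, and the second and third, up to a twist by signs, in \cite{KLO2}. They construct exact monoidal functors from a category over an interpolating superalgebra to both sides, and show that the irreducible modules obtained by fusion correspond to each other. The introduction of \cite{KLO2} describes a complete quantum affine super duality as still to be developed.

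In this paper we establish the duality for all six rows. Let $\mc O_n^+$ and $\mc O_n^-$ be the categories of representations of $U_{q^{-1}}(\mf g)$ and $U_q(\overline{\mf g})$ that are polynomial over the subalgebra of type $\mf{gl}_n$, after a shift of weights by the level. We construct a category $\mc O_\infty$, whose definition involves no rank, and equivalences of monoidal abelian categories
\[
\varprojlim_n\mc O_n^+\ \simeq\ \mc O_\infty\ \simeq\ \varprojlim_n\mc O_n^-
\]
(Theorem \ref{thm:main}). No semisimplicity over a subalgebra of finite type is assumed, and all morphisms and extensions are matched. In every rank, the functors $\mc O_\infty\to\mc O_n^\pm$ send each irreducible object to an irreducible one or zero (Theorem \ref{thm:irr}). On the oscillator side the limit is reached in finite rank. For the three algebras in \cite{KO} and any single $n>s$, the category of level $s$ oscillator representations is equivalent to a limit of categories of finite-dimensional representations (Theorem \ref{thm:stable}).

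As an application we decompose $\W^{(s)}$ for all $n,s\ge2$, and prove the conjecture in \cite[Section 5.3]{KO} (Theorem \ref{thm:KR}). This application concerns fusion modules, and so is close to \cite{KLO2}. The main new results are the three theorems above.

Our proof uses no interpolating superalgebra. We replace $e_0,f_0,e_n,f_n$ by four $U_q(\mf{gl}_n)$-linear maps, and rewrite the defining relations in terms of the braiding. They then make sense for modules over Hecke algebras, which have two Schur--Weyl realizations, one for each side of the duality. The first step is modeled on Majid's double bosonization \cite{Ma} and on the curried Lie algebras of Sam and Snowden \cite{SS}. The symmetry $q\mapsto-q^{-1}$ behind the second step also underlies \cite{KL,KLO1}. The point specific to affine type is the relation between the two ends of the diagram (Lemma \ref{lem:con}).

Section \ref{sec:alg} introduces the algebras and categories. Section \ref{sec:free} gives the description without rank, and Section \ref{sec:dual} deduces the duality. Section \ref{sec:char} treats $\W^{(s)}$. The irreducibility of truncations is proved in Appendix \ref{app}.

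\section{Quantum affine (super)algebras}\label{sec:alg}

\subsection{The algebras $\U_n^\pi$}\label{ss:alg}
Let $\Bbbk$ be an algebraic closure of $\bb C(q)$, and fix $q^{1/2}\in\Bbbk$. For a sign $\pi=\pm1$, put
\[
t=q^{-\pi},\qquad u=\pi t.
\]
For a partition $\mu$, let $\mu^-=\mu$, and let $\mu^+$ be the conjugate of $\mu$. Let $\be_1,\dots,\be_n$ be the orthonormal basis of $\bb Z^n$, and let $|\al|$ be the sum of the coordinates of $\al$. Put
\[
\chi(\al,\beta)=\pi^{|\al||\beta|}\,t^{(\al,\beta)}.
\]

Fix $\xi,\eta\in\{(1),(2),(1^2)\}$, and put $r=|\xi|$, $r'=|\eta|$. We always assume $n\ge\ell(\xi^\pi)+\ell(\eta^\pi)$, and we reserve the index $j$ for $1\le j\le n-1$. Define
\[
\al_0=\sum_l\xi^\pi_l\be_l,\qquad \al_j=\be_{j+1}-\be_j,\qquad \al_n=-\sum_l\eta^\pi_l\be_{n+1-l}.
\]
Then $\al_0$ and $\al_n$ have disjoint supports. Put $a_{ih}=2(\al_i,\al_h)/(\al_i,\al_i)$, $\chi_{ih}=\chi(\al_i,\al_h)$ and $t_i=t^{(\al_i,\al_i)/2}$.

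The algebra $\U_n^\pi$ is generated by $e_i,f_i$ and commuting $k_i^{\pm1}$ $(0\le i\le n)$, subject to
\begin{gather}
k_ie_hk_i^{-1}=\chi_{ih}e_h,\quad k_if_hk_i^{-1}=\chi_{ih}^{-1}f_h,\quad
e_if_h-f_he_i=\delta_{ih}\frac{k_i-k_i^{-1}}{t_i-t_i^{-1}},\notag\\
\prod_{p=0}^{-a_{ih}}(\sL_{e_i}-\chi_{ii}^p\chi_{ih}\sR_{e_i})(e_h)=
\prod_{p=0}^{-a_{ih}}(\sL_{f_i}-\chi_{ii}^p\chi_{ih}\sR_{f_i})(f_h)=0\quad(i\ne h).\label{serre}
\end{gather}
Here $\sL$ and $\sR$ denote left and right multiplication. The set of scalars $\chi_{ii}^p\chi_{ih}$ in \eqref{serre} is stable under inversion. The coproduct is
\begin{equation}\label{cop}
\Delta k_i=k_i\ot k_i,\quad \Delta e_i=e_i\ot k_i^{-1}+1\ot e_i,\quad \Delta f_i=f_i\ot1+k_i\ot f_i.
\end{equation}

We have $\U_n^+=U_{q^{-1}}(\mf g)$, with $\mf g$ as in Table \ref{tab} up to the numbering of nodes. The algebra $\U_n^-$ is $U_q(\overline{\mf g})$, with the parity operator $\sigma$ absorbed into the odd generators. In the notation of \cite{KO}, our generators at the two ends are
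\begin{equation}\label{dict}
e_0,\quad f_0\sigma^r,\quad \sigma^rk_0,\qquad \sigma^{r'}e_n,\quad f_n,\quad \sigma^{r'}k_n,
\end{equation}
and the coproduct used there becomes \eqref{cop}. (For $C^{(2)}(n+1)$, the modules and coproduct of \cite{KO} are written for generators such that $e_0,f_0$ commute with $e_n,f_n$; see \cite[Appendix A.2]{KO}. Formula \eqref{dict} refers to those generators.)

\subsection{Polynomial representations}
For $s\in\bb Z$, let $\mc O_n^\pi(s)$ be the category of $\U_n^\pi$-modules $M=\bigoplus_{\bm\in\bb Z_{\ge0}^n}M_\bm$ such that $\dim M_\bm<\infty$ and
\[
k_i=q^{s|\al_i|/2}\chi(\al_i,\bm)\quad\text{on }M_\bm.
\]
We call $s$ the level, $\bm$ the weight and $|\bm|$ the degree. The operators $e_i$ and $f_i$ have weights $\al_i$ and $-\al_i$, and $\sigma$ acts as $(-1)^{|\bm|}$. Levels add under tensor product, so $\mc O_n^\pi=\bigoplus_s\mc O_n^\pi(s)$ is monoidal. For $\pi=+$, the weight in the usual sense is $\bm-\frac s2(1,\dots,1)$.

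The $e_j,f_j$ and the grading make $M$ a polynomial $U_t(\mf{gl}_n)$-module. Let $\mc P_n^\pi$ be the semisimple category of such modules that are finite-dimensional in each degree. Its simple objects are the $V_n(\mu)$ with $\ell(\mu)\le n$, where $V_n(\mu)$ has lowest weight $\sum\mu_l\be_l$ and highest weight $\sum\mu_l\be_{n+1-l}$. We put $V_n(\mu)=0$ if $\ell(\mu)>n$. The module $V=V_n((1))$ has a basis $v_1,\dots,v_n$ with $e_jv_j=v_{j+1}$ and $f_jv_{j+1}=v_j$.

We give $\mc P_n^\pi$ the usual braiding \cite{Lu}, multiplied by $\pi^{dd'}$ in bidegree $(d,d')$. For weight vectors $w\in M$ and $w'\in N$, it satisfies
\begin{equation}\label{tri}
\begin{split}
c_{M,N}(w\ot w')&\in\chi(\wt w,\wt w')\,w'\ot w+\mc E w'\ot\mc F w,\\
c_{M,N}^{-1}(w'\ot w)&\in\chi(\wt w,\wt w')^{-1}\,w\ot w'+\mc F w\ot\mc E w',
\end{split}
\end{equation}
where $\mc E$ and $\mc F$ are the spans of the non-empty words in the $e_j$ and in the $f_j$. On $V\ot V$, for $h<l$,
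\begin{equation}\label{cVV}
c(v_lv_l)=u\,v_lv_l,\quad c(v_hv_l)=\pi v_lv_h,\quad c(v_lv_h)=\pi v_hv_l+(u-u^{-1})v_lv_h.
\end{equation}

We will use the \emph{mirror symmetry} $e_i\leftrightarrow f_{n-i}$, $k_i\leftrightarrow k_{n-i}^{-1}$, $v_l\leftrightarrow v_{n+1-l}$. It exchanges $\xi$ and $\eta$, reverses the order of tensor factors, and preserves \eqref{cop} and \eqref{cVV}.

\subsection{The Hecke category}
Since $u$ is $q^{-1}$ or $-q$, the braiding \eqref{cVV} satisfies
\begin{equation}\label{hecke}
(c-q^{-1})(c+q)=0
\end{equation}
for \emph{both} signs $\pi$. Let $H_d$ be the Hecke algebra with generators $c_1,\dots,c_{d-1}$ and quadratic relation \eqref{hecke}. Let $\mc P$ be the category of sequences of finite-dimensional $H_d$-modules $(d\ge0)$, with the induction product and the standard braiding. It has an object $\bb V$ of degree one with $\operatorname{End}(\bb V^{\ot d})=H_d$.

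Schur--Weyl duality \cite{Ji} gives full and essentially surjective braided monoidal functors
\[
\Phi_n^\pi:\mc P\longrightarrow\mc P_n^\pi,\qquad \bb V\longmapsto V,
\]
and a labeling of the simple objects of $\mc P$ such that $\Phi_n^\pi(\bb V_\mu)=V_n(\mu^\pi)$. By semisimplicity:
\begin{itemize}
\item[($*$)] $\Phi_n^\pi$ is bijective on $\Hom(A,B)$ if it kills no constituent of $A$, or no constituent of $B$. In particular, it is an equivalence in degrees $\le n$.
\end{itemize}

The truncation $\tr:\mc P_{n+1}^\pi\to\mc P_n^\pi$ takes the sum of the weight spaces with $m_1=0$ and lowers the indices by one. It is braided monoidal, and $\tr\Phi_{n+1}^\pi\cong\Phi_n^\pi$. The condition $m_{n+1}=0$ gives an isomorphic monoidal functor, since it has the same effect on $V$ and on \eqref{cVV}. By ($*$), we have $\mc P\simeq\varprojlim\mc P_n^\pi$.

\section{Representations without reference to the rank}\label{sec:free}

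\subsection{The category $\mc O_\infty$}
Put $X=\bb V_\xi$ and $Y=\bb V_\eta$. Fix an inclusion $\iota_X$ and a projection $p_X$ exhibiting $X$ as a summand of $\bb V^{\ot r}$, and likewise for $Y$.

For $Z\in\{X,Y\}$, define an idempotent $P_Z$ on $Z^{\ot\nu}$ as follows.
\begin{itemize}
\item If $Z=\bb V_{(2)}$, then $\nu=2$ and $P_Z$ is the projection onto $\bb V_{(3,1)}$.
\item If $Z=\bb V_{(1^2)}$, then $\nu=2$ and $P_Z$ is the projection onto $\bb V_{(2,1,1)}$.
\item If $Z=\bb V$, then $\nu=3$ and $P_Z$ is the spectral projection of $c_1+c_2$ for the eigenvalue $q^{-1}-q-1$.
\end{itemize}
The image of $P_Z$ is simple. In the first two cases $Z^{\ot2}$ is multiplicity-free. In the third, $c_1+c_2$ has eigenvalues $2q^{-1}$ and $-2q$ on the one-dimensional $H_3$-modules, and $q^{-1}-q\pm1$ on the two-dimensional one. We use the same symbols for the images of all these data under $\Phi_n^\pi$.

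A morphism $M\ot X\to M\ot Y$ is called \emph{contracted} if it equals
\[
(1\ot p_Y)(G\ot1_{\bb V})(1\ot\iota_X)\quad\text{for some morphism }G:M\ot\bb V^{\ot r-1}\to M\ot\bb V^{\ot r'-1}.
\]
A morphism $Y\ot M\to X\ot M$ is called contracted if it has the mirror form $(p_X\ot1)(1_{\bb V}\ot G)(\iota_Y\ot1)$.

\begin{df}
Let $\mc A$ be $\mc P$ or $\mc P_n^\pi$, and put $\zeta=q^{sr/2}$, $\zeta'=q^{sr'/2}$. A \emph{representation of level $s$ in $\mc A$} is an object $M$ with morphisms
\[
a:M\ot X\to M,\quad b:M\to X\ot M,\quad a':Y\ot M\to M,\quad b':M\to M\ot Y
\]
that satisfy the following relations.
\begin{itemize}
\item[(R1)] $(1\ot a)(b\ot1)-ba=\zeta c_{M,X}-\zeta^{-1}c_{X,M}^{-1}$,\\
$(a'\ot1)(1\ot b')-b'a'=\zeta'c_{Y,M}-\zeta'^{-1}c_{M,Y}^{-1}$.
\item[(R2)] $a(a'\ot1)=a'(1\ot a)$ and $(b\ot1)b'=(1\ot b')b$.
\item[(R3)] $a^\nu(1\ot P_X)$, $(P_X\ot1)b^\nu$, $a'^{\nu}(P_Y\ot1)$ and $(1\ot P_Y)b'^{\nu}$ vanish. Here exponents denote iterates; for example $a^2=a(a\ot1)$ and $b^2=(1\ot b)b$.
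\item[(R4)] The following two morphisms are contracted:
\[
b'a-(a\ot1)(1\ot c_{Y,X})(b'\ot1),\qquad ba'-(1\ot a')(c_{Y,X}\ot1)(1\ot b).
\]
\end{itemize}
A morphism of representations is a morphism in $\mc A$ commuting with $a,b,a',b'$. Let $\mc O_\infty(s)$ be the category of representations of level $s$ in $\mc P$, and put $\mc O_\infty=\bigoplus_s\mc O_\infty(s)$.
\end{df}

The mirror symmetry exchanges $(a,b)$ with $(a',b')$ and preserves this set of relations.

\subsection{Extreme coefficients}
For the rest of this section we work in $\mc P_n^\pi$. Fix a lowest weight vector $\bx\in X$ and a highest weight vector $\by\in Y$. Their weights are $\al_0$ and $-\al_n$. Let $\bx^*,\by^*$ be the functionals supported on these weights with $\bx^*(\bx)=\by^*(\by)=1$.

\begin{lem}\label{lem:ext}
Let $M,N\in\mc P_n^\pi$.
\begin{enumerate}
\item A morphism $\phi$ of the form $Y\ot M\ot X\to N$, $M\to X\ot N\ot Y$ or $M\ot X\to X\ot N$ is determined by its coefficient $\phi(\by\ot-\ot\bx)$, $(\bx^*\ot1\ot\by^*)\phi$ or $(\bx^*\ot1)\phi(-\ot\bx)$, respectively. In the first two cases, $X$ or $Y$ may be omitted.
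\item The map $a\mapsto a(-\ot\bx)$ is a bijection from $\Hom(M\ot X,M)$ onto the set of operators $e_0$ of weight $\al_0$ that commute with all $f_j$. The map $b\mapsto(\bx^*\ot1)b$ is a bijection from $\Hom(M,X\ot M)$ onto the set of operators $f_0$ of weight $-\al_0$ that commute with all $e_j$. Such operators satisfy \eqref{serre} for $(i,h)=(j,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z_1,Z_2$ be finite-dimensional simple modules, with $z_1\in Z_1$ a highest and $z_2\in Z_2$ a lowest weight vector. Then $z_1\ot M\ot z_2$ generates $Z_1\ot M\ot Z_2$. Indeed, the $e_j$ produce $z_1\ot M\ot Z_2$, and the $f_j$ produce the rest. All three cases reduce to this after moving $X,Y$ from the target to the source by duality, since $\bx^*$ is a highest and $\by^*$ a lowest weight vector.

(2) Let $M_d$ be the part of degree $d$. A morphism $M_d\ot X\to M_{d+r}$ is the same as a morphism from $X$ to the finite-dimensional module $\Hom_\Bbbk(M_d,M_{d+r})$, with the action
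\begin{equation}\label{ade}
e_j\cdot A=e_jA-\chi(\al_j,\wt A)^{-1}Ae_j,\qquad f_j\cdot A=(f_jA-Af_j)k_j^{-1}.
\end{equation}
Such morphisms correspond to the vectors of weight $\al_0$ killed by all $f_j$. Any such vector is killed by $e_j^{1-a_{j0}}$, which is \eqref{serre}. Similarly, $b$ is the same as a morphism from the dual of $X$ to $\Hom_\Bbbk(M_{d+r},M_d)$, with the action
\begin{equation}\label{adf}
e_j\cdot B=(e_jB-Be_j)k_j,\qquad f_j\cdot B=f_jB-\chi(\al_j,\wt B)Bf_j.
\end{equation}
The same argument applies, with highest weight vectors.
\end{proof}

\begin{lem}\label{lem:con}
A morphism $D:M\ot X\to M\ot Y$ is contracted if and only if $(1\ot\by^*)D(-\ot\bx)=0$.
\end{lem}

\begin{proof}
Take duals so that the evaluation $Y\ot Y^*\to\Bbbk$ is a morphism. Then $D$ corresponds to a morphism $\widetilde D:M\ot X\ot Y^*\to M$. Let
\[
\kappa:X\ot Y^*\longrightarrow V^{\ot r}\ot(V^{\ot r'})^*\longrightarrow V^{\ot r-1}\ot(V^{\ot r'-1})^*
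\]
be $\iota_X\ot p_Y^*$ followed by evaluation on the innermost pair. By definition, $D$ is contracted if and only if $\widetilde D$ factors through $1\ot\kappa$. By semisimplicity, this means $\widetilde D(M\ot\ker\kappa)=0$. The set of $z$ with $\widetilde D(M\ot z)=0$ is a submodule of $X\ot Y^*$. So it suffices to prove that $\bx\ot\by^*$ generates $\ker\kappa$.

This vector lies in $\ker\kappa$, because $\al_0$ and $\al_n$ have disjoint supports. It is a tensor product of lowest weight vectors, so it generates the simple module $C$ of lowest weight $\al_0+\al_n$. The map $\kappa$ can be specialized at $t=1$. There $X$ and $Y$ consist of symmetric or skew-symmetric tensors, so $\ker\kappa$ is the space of traceless tensors in $X\ot Y^*$. This is the simple $\mf{gl}_n$-module of lowest weight $\al_0+\al_n$ \cite[Theorem 1.1]{Ko}. Specialization cannot decrease the dimension of a kernel. Hence $\ker\kappa=C$ for generic $t$.
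\end{proof}

\subsection{Comparison with $\U_n^\pi$-modules}

\begin{prop}\label{prop:cur}
The formulas
\[
e_0=a(-\ot\bx),\quad f_0=\frac{(\bx^*\ot1)b}{t_0-t_0^{-1}},\quad
f_n=a'(\by\ot-),\quad e_n=\frac{(1\ot\by^*)b'}{t_n-t_n^{-1}}
\]
identify the category of representations of level $s$ in $\mc P_n^\pi$ with $\mc O_n^\pi(s)$. The tensor product of $M$ and $N$ corresponds to
\begin{equation}\label{tens}
\begin{aligned}
a&=1\ot a+\zeta_N^{-1}(a\ot1)(1\ot c_{X,N}^{-1}),&
b&=b\ot1+\zeta_M(c_{M,X}\ot1)(1\ot b),\\
a'&=a'\ot1+\zeta_M'^{-1}(1\ot a')(c_{M,Y}^{-1}\ot1),&
b'&=1\ot b'+\zeta'_N(1\ot c_{Y,N})(b'\ot1),
\end{aligned}
\end{equation}
where the subscript on $\zeta,\zeta'$ indicates whose level is used.
\end{prop}

\begin{proof}
Define the $k_i$ by the level and the grading. By Lemma \ref{lem:ext}(2) and its mirror image, quadruples $(a,b,a',b')$ correspond to operators $e_0,f_0,e_n,f_n$ satisfying all the defining relations except those treated below. The case $(i,h)=(0,j)$ of \eqref{serre} with $a_{0j}=0$ is already covered, as it coincides with the case $(j,0)$. By Lemma \ref{lem:ext}(1), the morphisms on the two sides agree. Up to the mirror symmetry, the following cases remain.

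\emph{Case 1. The commutator $[e_0,f_0]$.} Apply $(\bx^*\ot1)(\,\cdot\,)(-\ot\bx)$ to the first relation in (R1). The left side gives $(t_0-t_0^{-1})[e_0,f_0]$. By \eqref{tri}, the right side gives $k_0-k_0^{-1}$. By Lemma \ref{lem:ext}(1), the two relations are equivalent.

\emph{Case 2. The commutators $[e_0,f_n]$ and $[f_0,e_n]$.} Up to non-zero scalars, these are the coefficients of the two relations in (R2). Lemma \ref{lem:ext}(1) applies again.

\emph{Case 3. The relation $e_ne_0=\chi_{n0}e_0e_n$.} By \eqref{tri}, we have $(1\ot\by^*)c_{Y,X}(z\ot\bx)=\chi_{n0}\by^*(z)\bx$ for $z\in Y$. Here we use $\chi_{n0}=\pm1$. So the coefficient of the first morphism in (R4) is $(t_n-t_n^{-1})(e_ne_0-\chi_{n0}e_0e_n)$. Now apply Lemma \ref{lem:con}.

\emph{Case 4. Relation \eqref{serre} for $(i,h)=(0,j)$ with $a_{0j}\ne0$.} This $j$ is unique, and $1-a_{0j}=\nu$. Put $\gamma=\chi_{0j}^{-1}$, $z=e_j\bx$ and $z^*=\bx^*\circ f_j$. By \eqref{cop},
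\[
a(-\ot z)=-\gamma(\sL_{e_0}-\gamma^{-1}\sR_{e_0})(e_j),\qquad
(z^*\ot1)b=(t_0-t_0^{-1})(\sL_{f_0}-\gamma^{-1}\sR_{f_0})(f_j).
\]
These are the factors with $p=0$ in \eqref{serre}. The product of the remaining factors is $\sL-\gamma\sR$ if $r=2$, and $(\sL-\pi\sR)(\sL-t\sR)$ if $r=1$. For $r=1$ we may take $\bx=v_1$, so that $z=v_2$. Put
\[
\rho=\begin{cases}
z\ot\bx-\gamma\,\bx\ot z&(r=2),\\
v_2v_1v_1-(t+\pi)\,v_1v_2v_1+\pi t\,v_1v_1v_2&(r=1).
\end{cases}
\]
Let $\rho^*$ be the same expression in $\bx^*$ and $z^*$. The two Serre relations then read
\[
a^\nu(-\ot\rho)=0,\qquad(\rho^*\ot1)b^\nu=0.
\]
The image of $P_X$ is simple. So these are equivalent to the first two relations in (R3), provided that $P_X\rho=\rho$ and $\rho^*P_X=\rho^*$.

Let $r=2$. The weight space of $\rho$ in $X^{\ot2}$ has dimension two, and all $f_j$ kill $\rho$. The weight of $\rho$ is $3\be_1+\be_2$ if $\xi^\pi=(2)$, and $2\be_1+\be_2+\be_3$ if $\xi^\pi=(1^2)$. The partitions $(3,1)$ and $(2,1,1)$ are conjugate, so $P_X\rho=\rho$ for both signs $\pi$. On this weight space, $\ker P_X$ is spanned by $e_j(\bx\ot\bx)=\gamma z\ot\bx+\bx\ot z$, which $\rho^*$ kills.

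Let $r=1$. In the basis $v_2v_1v_1$, $\pi v_1v_2v_1$, $v_1v_1v_2$, formula \eqref{cVV} gives
\[
c_1+c_2=\begin{pmatrix}2u-u^{-1}&1&0\\1&u-u^{-1}&1\\0&1&u\end{pmatrix},\qquad
\rho=\begin{pmatrix}1\\-u-1\\u\end{pmatrix}.
\]
So $\rho$ is an eigenvector with eigenvalue $u-u^{-1}-1=q^{-1}-q-1$. Since the matrix is symmetric, $\rho^*$ is a left eigenvector with the same eigenvalue. This completes Case 4.

Finally, by \eqref{tri}, the coefficients of the four morphisms in \eqref{tens} are the operators given by \eqref{cop}.
\end{proof}

\section{Super duality}\label{sec:dual}

The functors $\Phi_n^\pi$ and $\tr$ are braided monoidal, so they preserve (R1)--(R4) and \eqref{tens}. By Proposition \ref{prop:cur}, they induce functors
\[
\Phi_n^\pi:\mc O_\infty\longrightarrow\mc O_n^\pi,\qquad \tr:\mc O_{n+1}^\pi\longrightarrow\mc O_n^\pi.
\]
Concretely, the generators with indices $2,\dots,n+1$ act on $\tr M\subset M$ by restriction. The new $e_0$ and $f_0$ are obtained from the old ones by the iterated $q$-commutators in \eqref{ade} and \eqref{adf}. An object of $\varprojlim\mc O_n^\pi$ is a sequence $(M_n)$ of a fixed level, or a finite sum of such sequences, with isomorphisms $\tr M_{n+1}\cong M_n$.

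\begin{thm}\label{thm:main}
For every $(\xi,\eta)$, the category $\mc O_\infty$ is abelian, and \eqref{tens} makes it monoidal. The functors $\Phi_n^\pm$ are exact and monoidal, and they induce equivalences of monoidal categories
\[
\varprojlim_n\mc O_n^+\ \simeq\ \mc O_\infty\ \simeq\ \varprojlim_n\mc O_n^-.
\]
The equivalence between the two limits preserves the level and conjugates the partitions that label the $\mf{gl}_n$-constituents.
\end{thm}

\begin{proof}
Fix $\pi$. Each of (R1)--(R4) is a family of conditions, one in each degree. Each condition involves only finitely many degrees, and this includes the existence of $G$ in (R4). By ($*$), a quadruple in $\mc P$ is therefore a representation if and only if its image under $\Phi_n^\pi$ is one for all large $n$.

It follows that kernels, cokernels and the products \eqref{tens} of representations in $\mc P$ are again representations. In the same way, the associativity and unit constraints of $\mc P$ are morphisms of representations.

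An object of $\varprojlim\mc O_n^\pi$ consists of an object of $\varprojlim\mc P_n^\pi\simeq\mc P$ and four compatible families of morphisms, which satisfy the relations for every $n$. By the criterion above, this is precisely a representation in $\mc P$. Morphisms are identified in the same way. The last assertion follows from $\Phi_n^\pi(\bb V_\mu)=V_n(\mu^\pi)$.
\end{proof}

\begin{thm}\label{thm:irr}
For every $(\xi,\eta)$, $\pi$ and $n$, the functors $\tr:\mc O_{n+1}^\pi\to\mc O_n^\pi$ and $\Phi_n^\pi:\mc O_\infty\to\mc O_n^\pi$ send an irreducible object to an irreducible object or zero.
\end{thm}

The proof is given in Appendix \ref{app}.

\begin{cor}
Let $\bb M\in\mc O_\infty(s)$. Every irreducible subquotient $L$ of $\Phi_n^\pi\bb M$ is isomorphic to $\Phi_n^\pi\bb L$ for an irreducible subquotient $\bb L$ of $\bb M$.
\end{cor}

\begin{proof}
Fix a weight $\bm$ of $L$, put $\omega(\bb N)=\dim(\Phi_n^\pi\bb N)_\bm$, and use induction on $\omega(\bb M)$. If some subobject $\bb N$ has $0<\omega(\bb N)<\omega(\bb M)$, pass to $\bb N$ or $\bb M/\bb N$. Otherwise, let $\bb M'$ be the smallest subobject with $\omega\ne0$, and let $\bb M''$ be the largest subobject of $\bb M'$ with $\omega=0$. Then $\bb L=\bb M'/\bb M''$ is irreducible, and $L$ is a subquotient of $\Phi_n^\pi\bb L$. Now apply Theorem \ref{thm:irr}.
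\end{proof}

We next single out the finite-dimensional and oscillator representations. For $s\ge0$, let $\mc C_\infty(s)\subset\mc O_\infty(s)$ be the full subcategory of objects whose constituents $\bb V_\mu$ all have $\ell(\mu)\le s$. Define $\mc C_n^\pi(s)\subset\mc O_n^\pi(s)$ by the same condition on the constituents $V_n(\mu^\pi)$.

Thus $\mc C_n^+(s)$ is the category of finite-dimensional type 1 modules over $U_{q^{-1}}(\mf g)$ with weights in $\{-\frac s2,-\frac s2+1,\dots,\frac s2\}^n$. We call the objects of $\mc C_n^-(s)$ oscillator representations of level $s$. For the algebras of \cite{KO}, they include all subquotients of $\W(x_1)\ot\dots\ot\W(x_s)$.

\begin{thm}\label{thm:stable}
The functor $\Phi_n^-:\mc C_\infty(s)\to\mc C_n^-(s)$ is fully faithful for $n\ge s$, and is an equivalence for $n\ge s+\max\{\ell(\xi),\ell(\eta)\}$. In the latter range,
\[
\mc C_n^-(s)\ \simeq\ \varprojlim_N\mc C_N^+(s).
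\]
For $C_n^{(1)}$, $C^{(2)}(n+1)$ and $B^{(1)}(0,n)$, this range is $n>s$.
\end{thm}

\begin{proof}
Let $n\ge s$. Then $\Phi_n^-$ kills no constituent of an object of $\mc C_\infty(s)$. The equations defining a morphism $\bb M\to\bb N$ lie in Hom spaces with source $\bb M$ or target $\bb N$. So ($*$) gives full faithfulness.

Now let $n$ be in the second range, and let $M\in\mc C_n^-(s)$. Lift $M$ to an object $\bb M\in\mc P$ whose constituents have at most $s$ rows. By ($*$), the maps $a,b,a',b'$ lift uniquely. The morphisms $G$ in (R4) also lift, because $\Phi_n^-$ is full. Each relation is now an equation in a Hom space whose source or target is $\bb M$, $\bb M\ot X$ or $Y\ot\bb M$. By the Pieri rule, the constituents of these objects have at most $n$ rows. So the relations hold in $\mc P$ by ($*$).

Finally, Theorem \ref{thm:main} restricts to an equivalence $\mc C_\infty(s)\simeq\varprojlim\mc C_N^+(s)$.
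\end{proof}

\section{Character of higher level $q$-oscillator representations}\label{sec:char}

\subsection{Statement}
Let $\overline{\mf g}$ be $C_n^{(1)}$, $C^{(2)}(n+1)$ or $B^{(1)}(0,n)$, with $n\ge2$. Let $\W(x)$ be the level one representation of \cite[Section 3]{KO}. It belongs to $\mc C_n^-(1)$, and its underlying object is $\bigoplus_{d\ge0}V_n((d))$. For $C_n^{(1)}$, we let $\W$ denote either the even part $\W_+$ or the odd part $\W_-$.

For a module $M$, let $M_x$ be its twist by $e_0\mapsto xe_0$, $f_0\mapsto x^{-1}f_0$. Then $\W(x)=\W(1)_x$. This twist rescales $a$ and $b$, so it is defined on $\mc O_\infty$ and commutes with $\Phi_n^\pm$.

Put $\theta=q$ for $C_n^{(1)}$ and $\theta=q^{1/2}$ otherwise. For $s\ge2$, put $x_i=\theta^{2i-s-1}$. The $R$ matrices are non-zero homomorphisms $\W(x_i)\ot\W(x_h)\to\W(x_h)\ot\W(x_i)$ for $i<h$. By definition \cite[Section 4]{KO}, $\W^{(s)}$ is the image of their composite
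\[
\check R_s:\W(x_1)\ot\dots\ot\W(x_s)\longrightarrow\W(x_s)\ot\dots\ot\W(x_1).
\]

Let $\mathring\U\subset\U_n^-$ be the subalgebra for the nodes $1,\dots,n$. It has type $C_n$ or $\mf{osp}_{1|2n}$. For $\ell(\la)\le n$, let $L(\la)$ be its irreducible module of highest weight
\[
\Lambda_\la^{(s)}=\tfrac s2(\be_1+\dots+\be_n)+\sum_l\la_l\be_{n+1-l}.
\]
Define a set $\mathscr S$ of partitions by
\[
\mathscr S=\begin{cases}
\{\emptyset\}&\text{for $\W_+$ and for $C^{(2)}(n+1)$},\\
\{(1^s)\}&\text{for $\W_-$},\\
\{\la\mid\text{all $\la_l$ are even, }\ell(\la)\le s/2\}&\text{for $B^{(1)}(0,n)$}.
\end{cases}
\]

\begin{thm}\label{thm:KR}
Let $n,s\ge2$.
\begin{enumerate}
\item There is an irreducible object $\bb W^{(s)}\in\mc C_\infty(s)$ with $\Phi_n^-\bb W^{(s)}=\W^{(s)}$. For all large $N$, $\Phi_N^+\bb W^{(s)}$ is a Kirillov--Reshetikhin module $W^{N,s}$, or $W^{N-1,s}$ in the case of $\W_-$.
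\item As a $\mathring\U$-module, $\W^{(s)}\cong\bigoplus_{\la\in\mathscr S,\ \ell(\la)\le n}L(\la)$.
\item For $B^{(1)}(0,n)$, let $V(\Lambda)$ denote the irreducible $U(\mf{osp}_{1|2n})$-module of highest weight $\Lambda$. Then, as conjectured in \cite[Section 5.3]{KO},
\[
\ch\W^{(s)}=\sum_{\substack{\la_l\text{ even for all }l\\ \ell(\la)\le\min\{n,s/2\}}}\ch V(\Lambda_\la^{(s)}).
\]
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:KR}}
We use three known results.
\begin{itemize}
\item[(F1)] \cite[Section 9]{Kas} Let $S$ be a fundamental module of $U_t(\mf g)$ with highest weight vector $v$. Suppose that $x_h/x_i$ is a negative power of $t$ for all $i<h$. Then $S_{x_1}\ot\dots\ot S_{x_s}$ is generated by $v^{\ot s}$, and every non-zero submodule of the reversed product contains $v^{\ot s}$.
\item[(F2)] \cite{Ch,He} The modules $W^{N,s}$ and $W^{N-1,s}$ of type $D_N^{(1)}$, and $W^{N,s}$ of type $D_{N+1}^{(2)}$, are classically irreducible. For $B_N^{(1)}$, the module $W^{N,s}$ is classically multiplicity-free. Its highest weights are $\sum_{0\le p\le N/2}\kappa_p\varpi_{N-2p}$, where $\kappa_p\in\bb Z_{\ge0}$, $\kappa_0+2\sum_{p\ge1}\kappa_p=s$ and $\varpi_0=0$.
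\item[(F3)] (Classical super duality \cite{CLW}; see also \cite{CKW}.) Let $\ell(\la)\le\min\{n,s/2\}$ and $\ell(\mu)\le n$. For large $N$, the multiplicity of $V_n(\mu)$ in $V(\Lambda_\la^{(s)})$ equals that of $V_N(\mu^+)$ in the irreducible $\mf{so}_{2N+1}$-module of highest weight $s\varpi_N+\sum_l\la^+_l\be_{N+1-l}$. Here the $\mf{gl}$-weights are shifted by the level, as in Section \ref{sec:alg}.
\end{itemize}

(1) Since $n\ge2$, Theorem \ref{thm:stable} lifts $\W(1)$ to an object $\bb W\in\mc C_\infty(1)$. By full faithfulness in level two, it also lifts each $R$ matrix to a non-zero morphism $\bb W_{x_i}\ot\bb W_{x_h}\to\bb W_{x_h}\ot\bb W_{x_i}$. Let $\bb W^{(s)}$ be the image of the composite of these lifts. By exactness, $\Phi_n^-\bb W^{(s)}=\W^{(s)}$.

The underlying object of $S=\Phi_N^+\bb W$ is $\bigoplus_dV_N((1^d))$, or its even or odd part. So $S$ is classically the spin or half-spin module with highest weight $\varpi_k$, where $k=N-1$ for $\W_-$ and $k=N$ otherwise. Hence $S$ is a fundamental module.

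For large $N$, the images of the lifted $R$ matrices under $\Phi_N^+$ are non-zero. Since $t=q^{-1}$, (F1) applies. By (F1) for two factors, each of these maps sends $v\ot v$ to a non-zero multiple of $v\ot v$. So $\Phi_N^+\bb W^{(s)}$ is the submodule of $S_{x_s}\ot\dots\ot S_{x_1}$ generated by $v^{\ot s}$, and it is irreducible by (F1). Its Drinfeld polynomials are the products of those of the $S_{x_i}$. Since $x_{i+1}/x_i=t_k^{-2}$, it is a module $W^{k,s}$. A proper non-zero subobject of $\bb W^{(s)}$ would stay proper and non-zero under $\Phi_N^+$ for large $N$. So $\bb W^{(s)}$ is irreducible.

(2) In a module of either sign and any rank $N$, call a weight vector singular if $e_1,\dots,e_N$ kill it. Let $\bb H$ be the kernel of $b'$ on $\bb W^{(s)}$. The singular vectors of $\Phi_N^\pi\bb W^{(s)}$ are exactly the $\mf{gl}_N$-highest weight vectors of $\Phi_N^\pi\bb H$. Indeed, $e_N$ commutes with the $f_j$, so it kills the $\mf{gl}_N$-module generated by a singular vector. Then $b'$ kills this module, by Lemma \ref{lem:ext}(1). The converse is clear.

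Take $\pi=+$ and $N$ large. For $B_N^{(1)}$ and $p\ge1$, we have
\[
\varpi_N=-\tfrac12(\be_1+\dots+\be_N),\qquad \varpi_{N-2p}=2\varpi_N+\be_{N-2p+1}+\dots+\be_N.
\]
So the weight in (F2) corresponds to the partition $\la^+$ with $\kappa_p$ columns of height $2p$. In type $D_N^{(1)}$, the weight $s\varpi_{N-1}$ corresponds to $\la^+=(s)$. In all types, $s\varpi_N$ corresponds to $\emptyset$. Therefore $\bb H\cong\bigoplus_{\la\in\mathscr S}\bb V_\la$.

Let $\bb L_\la\subset\bb W^{(s)}$ be the sum over $p\ge0$ of the images of $Y^{\ot p}\ot\bb V_\la$ under $a'^{\,p}$. For either sign, $\Phi_N^\pi\bb L_\la$ is spanned by the words in $f_1,\dots,f_N$ applied to the singular vector of $V_N(\la^\pi)$. It is zero if $V_N(\la^\pi)=0$. For $\pi=+$ and large $N$, these are the classical irreducible summands. Hence $\bb W^{(s)}=\bigoplus_{\la\in\mathscr S}\bb L_\la$.

Now apply $\Phi_n^-$. We see that $\W^{(s)}$ is a direct sum of highest weight $\mathring\U$-modules $\Phi_n^-\bb L_\la$, for $\la\in\mathscr S$ with $\ell(\la)\le n$. The singular vectors of $\W^{(s)}$ are spanned by the generators of these summands. So each summand is irreducible, and is isomorphic to $L(\la)$.

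(3) Let $\ell(\mu)\le n$. The multiplicity of $V_n(\mu)$ in $L(\la)$ is that of $\bb V_\mu$ in $\bb L_\la$. For large $N$, this is the multiplicity of $V_N(\mu^+)$ in $\Phi_N^+\bb L_\la$, which has the character of the $\mf{so}_{2N+1}$-module in (F3). Hence $\ch L(\la)=\ch V(\Lambda_\la^{(s)})$, and (3) follows from (2). \qed

\begin{rem}
For $\W_+$ and for $C^{(2)}(n+1)$, part (2) recovers the classical irreducibility proved in \cite{KO}. For $\W_-$, every constituent of $\bb W^{(s)}=\bb L_{(1^s)}$ has exactly $s$ rows. So the sum in \cite[Theorem 5.1]{KO} for $\varepsilon=-$ must be restricted to $\ell(\la)=s$, and $\W_-^{(s)}=0$ for $s>n$. This also shows that the bound $n\ge s$ for faithfulness in Theorem \ref{thm:stable} is sharp for $C_n^{(1)}$.
\end{rem}

\appendix
\section{Irreducibility of truncations}\label{app}

We prove Theorem \ref{thm:irr}. The argument in Section \ref{app:one} follows the one of Chari and Pressley for diagram subalgebras \cite{CP}. The additional work is to compare such a subalgebra with our truncation, and to pass to infinite rank.

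\subsection{Drinfeld generators}
Let $M\in\mc O_{n+1}^\pi(s)$. We first remove the signs, in the spirit of the twistor \cite{CFLW}. Put $\epsilon(\al,\beta)=\pi^{\sum_{h<l}\al_h\beta_l}$, where the subscripts denote coordinates. Then $\chi(\al,\beta)=u^{(\al,\beta)}\epsilon(\al,\beta)\epsilon(\beta,\al)$. On $M_\bm$, define
\[
E_i=\epsilon(\al_i,\bm)e_i,\qquad F_i=\epsilon(\bm,\al_i)f_i,\qquad K_i=q^{s|\al_i|/2}u^{(\al_i,\bm)}.
\]
Substitution shows that, after rescaling the $F_i$ by constants, these satisfy the relations of Section \ref{ss:alg} with $\chi(\al,\beta)$ replaced by $u^{(\al,\beta)}$. So $M$ is a module, with the same submodules, over the ordinary quantum affine algebra $\mathbf U$ with Cartan matrix $(a_{ih})$ and parameter $u$. The central element $K_\delta$ acts as $1$.

By the mirror symmetry, and because the truncations at the two ends are isomorphic, we may assume that $(\xi^\pi,\eta^\pi)$ is one of
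\[
((2),(2)),\ \ ((1^2),(1^2)),\ \ ((1^2),(1)),\ \ ((1),(1)),\ \ ((2),(1)),\ \ ((1^2),(2)).
\]
Then $0$ is the special node in the conventions of \cite{Da}, and $\al_0$ has coefficient $1$ in $\delta$. We recall the following from \cite{Be} and \cite[Sections 2--4]{Da}, setting $K_\delta=1$.

There are integers $\tilde d_i\in\{1,2\}$ and elements $x^\pm_{i,p}$, $h_{i,p}$ $(1\le i\le n+1,\ \tilde d_i\mid p)$ of affine weights $p\delta\pm\al_i$ and $p\delta$, with $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$. They have these properties.
\begin{itemize}
\item[(D1)] $\mathbf U=\langle x^-_{i,p}\rangle\langle h_{i,p},K_i^{\pm1}\rangle\langle x^+_{i,p}\rangle$, and the middle algebra is commutative.
\item[(D2)] $[h_{i,p},x^\pm_{l,p'}]$ is a multiple of $x^\pm_{l,p+p'}$. The multiple is non-zero if $a_{il}\ne0$ and $\tilde d_l\mid p$. The element $h_{i,p}$ lies in the algebra generated by $K_i^{\pm1}$ and the $x^\pm_{i,p'}$. If $\tilde d_i=1$, then $h_{i,\pm1}$ already lies in the algebra generated by $K_i^{\pm1}$, $E_i$, $F_i$, $x^-_{i,1}$, $x^+_{i,-1}$.
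\item[(D3)] If $\tilde d_i=1$, then $x^-_{i,1}$ is a polynomial in the $E$'s of weight $\delta-\al_i$, and $x^+_{i,-1}$ is a polynomial in the $F$'s of weight $\al_i-\delta$, up to monomials in the $K_l^{\pm1}$.
\end{itemize}

\begin{lem}\label{lem:stab}
Every $\U_n^\pi$-submodule $L$ of $\tr M$ is stable under $x^\pm_{i,p}$ for $i\ge2$.
\end{lem}

\begin{proof}
The space $L$ is stable under $E_i,F_i$ for $i\ge2$, and under all $K_l^{\pm1}$. The diagram on $\{2,\dots,n+1\}$ is connected and has a node with $\tilde d_i=1$. By (D2), it therefore suffices to treat $x^-_{i,1}$ and $x^+_{i,-1}$ for $i\ge2$ with $\tilde d_i=1$.

Let $\mathring{\mathbf U}^>$ be generated by $E_1,\dots,E_{n+1}$. It acts on polynomials in the $E$'s by
\[
\ad(E_l)A=E_lA-u^{-(\al_l,\wt A)}AE_l.
\]
By the Serre relations, $\ad(\mathring{\mathbf U}^>)E_0$ is a quotient of $\mathring{\mathbf U}^>/\sum_l\mathring{\mathbf U}^>E_l^{1-a_{l0}}$. The latter is the simple module $Z$ of lowest weight $\al_0$ over the subalgebra of finite type. This is the vector representation, or the non-trivial constituent of its symmetric or exterior square.

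Consider the weight spaces of $Z$ with first coordinate $0$. By this description, over the nodes $2,\dots,n+1$ they form the analogous module $Z'$ of rank $n$, plus at most one trivial module. Let $E_0'$ be the image of the lowest weight vector of $Z'$. It is obtained from $E_0$ by applying $\ad(E_j)$ for nodes $j$ of $\mf{gl}_{n+1}$. By \eqref{ade}, $E_0'$ acts on each weight space of $\tr M$ as a multiple of the generator $e_0$ of $\U_n^\pi$. So $E_0'$ preserves $L$. Hence so does every homogeneous $A\in\ad(\mathring{\mathbf U}^>)E_0$ whose weight in $\bb Z^{n+1}$ is non-zero and has first coordinate $0$.

A monomial of weight $\delta-\al_i$ contains $E_0$ exactly once. It is therefore a sum of homogeneous products $AB$, with $A\in\ad(\mathring{\mathbf U}^>)E_0$ and $B\in\mathring{\mathbf U}^>$. If $B$ involves $E_1$, then it lowers $m_1$ and kills $\tr M$. Otherwise $B$ preserves $L$, and $A$ has weight $-\al_i-\wt B$. This weight is non-zero and has first coordinate $0$, so $A$ preserves $L$. By (D3), $x^-_{i,1}$ preserves $L$.

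For $x^+_{i,-1}$, exchange the $E$'s with the $F$'s, use \eqref{adf}, and write the products in the order $BA$. If $B$ involves $F_1$, then $A$ lowers $m_1$ and kills $\tr M$. The rest is unchanged.
\end{proof}

\subsection{Truncation by one step}\label{app:one}
Let $M$ be irreducible. Put $\operatorname{ht}(\bm)=\sum_l(n+2-l)m_l\ge0$. Each $x^+_{i,p}$ lowers $\operatorname{ht}$, and each $x^-_{i,p}$ raises it. So the joint kernel $M^0$ of the $x^+_{i,p}$ is non-zero. By (D2), it is stable under the commutative algebra in (D1).

Every non-zero weight space of $M^0$ contains a joint eigenvector $w$ of this algebra, and $M=\langle x^-_{i,p}\rangle w$ by (D1). Thus $w$ spans the only weight space of $M$ of minimal height. Hence $M^0=\Bbbk w$.

The $x^-_{1,p}$ raise $m_1$, and the other $x^-_{i,p}$ preserve it. If $\tr M\ne0$, it follows that $w\in\tr M$, and that $\tr M$ is generated from $w$ by the $x^-_{i,p}$ with $i\ge2$.

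Let $L\ne0$ be a submodule of $\tr M$. By Lemma \ref{lem:stab}, a vector of minimal height in $L$ is killed by $x^+_{i,p}$ for $i\ge2$. It is also killed by $x^+_{1,p}$, which lowers $m_1$. So $w\in L$, and then $L=\tr M$ by Lemma \ref{lem:stab}. This proves the assertion for $\tr$.

\subsection{Truncation from infinite rank}
Let $\bb M\in\mc O_\infty(s)$ be irreducible. Put $M_N=\Phi_N^\pi\bb M$, and regard $M_N=\tr M_{N+1}$ as a subspace of $M_{N+1}$. Suppose that $L$ is a proper non-zero submodule of $M_n$. Choose a finite sum $T$ of weight spaces of $M_n$ with $0\ne L\cap T\ne T$. These are full weight spaces in every $M_N$ with $N\ge n$.

Let $A_N\subset\operatorname{End}(T)$ be the space of operators obtained by applying an element of $\U_N^\pi$ and projecting to $T$. The action of $\U_N^\pi$ on $M_N$ comes from elements of $\U_{N+1}^\pi$. So the $A_N$ increase, and they are constant for $N\ge N_0$, for some $N_0\ge n$.

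Let $0\ne w\in T$. Let $\bb L_N$ be the smallest subobject of $\bb M$ in $\mc P$ with $\Phi_N^\pi\bb L_N=\U_N^\pi w$. The $\bb L_N$ increase, so they stabilize in each degree. By ($*$), their union is stable under $a,b,a',b'$, and hence equals $\bb M$. Thus $T\subset\U_N^\pi w$ for large $N$. It follows that $A_{N_0}w=T$ for every non-zero $w\in T$.

Let $M'=\U_{N_0}^\pi T$, and let $M''$ be the largest submodule of $M'$ with $M''\cap T=0$. A submodule of $M'$ that meets $T$ contains $T$, so $M'/M''$ is irreducible. By Section \ref{app:one}, its iterated truncation to rank $n$ is an irreducible subquotient of $M_n$, and $T$ survives in it. But $L$ induces a submodule of this subquotient that meets $T$ in $L\cap T$. This is a contradiction, and Theorem \ref{thm:irr} follows. \qed

\end{document}
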